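# The Zeros of Weng Zeta Functions of $SL_n$ Associated to Maximal Parabolic Subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weng attached a zeta function to each degenerate spherical Eisenstein series and conjectured that all its zeros lie on the central line. For $SL_n$ and the parabolic subgroup of type $(1,n-1)$, it is the rank $n$ non-abelian zeta function of a global field. We prove the conjecture for these functions, apart from finitely many pairs (field, rank) in total. For the parabolic subgroups of type $(k,n-k)$ with $2\le k\le n-2$, we show that it fails over number fields, again apart from finitely many cases in total. In particular, the general conjecture is false over $\mathbb Q$.

## 1. Introduction

In [W1] and [W2], a zeta function was attached to a split group $G$, a maximal parabolic subgroup $P$ and a number field $F$. It is a regularized integral of the spherical Eisenstein series induced from $P$. Function fields are treated in [WZ2]. For $G=SL_n$ and $P$ of type $(1,n-1)$, one obtains the rank $n$ non-abelian zeta function, which counts sections of semistable lattices or vector bundles ([W2], [MR], [WZ2]).

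These functions satisfy a functional equation (see [Ko]). Weng conjectured that all their zeros lie on its central line, and we call this statement the Riemann hypothesis (RH). The closest earlier results known to us are the following.

- RH holds in rank two over every global field (see [LS], [W2], [WZ1]).
- Over $\mathbb Q$, it holds for $SL_3$ [Su], for $SL_4$ and $SL_5$ [Ki], and for a few other groups of rank two, such as $G_2$ [SW].
- Over $\mathbb Q$, each of these functions has at most finitely many zeros off the line, subject to a volume conjecture which is known for $SL_n$ [KKS].
- For elliptic curves, RH holds in every rank [WZ1]. In genus zero there are no zeros. The preprints [W3] and [Sh] treat curves in rank three, and curves of genus two in large rank.

This paper proves two statements.

- **Theorem 4.2.** The rank $n$ zeta function of a global field $F$ satisfies RH for all but finitely many pairs $(F,n)$ with $n\ge2$. Thus RH holds in all these ranks at once for all but finitely many global fields, and in all large ranks over $\mathbb Q$.
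- **Theorem 5.2.** For all but finitely many triples $(F,n,k)$, with $F$ a number field and $2\le k\le n-2$, the zeta function of type $(k,n-k)$ violates RH. Over $\mathbb Q$, the function of type $(2,n-2)$ has central line $\operatorname{Re}s=-n/2$, and it has a real zero which tends to $-\pi/(\pi-3)$ as $n\to\infty$.

The second statement disproves the general conjecture. The first falls short of the full conjecture for non-abelian zeta functions. Its exceptional set is effectively bounded, but we have not computed the bound, and the small ranks $n\geq 6$ over $\mathbb Q$ are not decided here. We know of no earlier proof of either statement, although zeros off the line may have been observed numerically for individual groups.

Our method comes from Segal's study of residues of degenerate Eisenstein series [Se]. There, the constant term is normalized so as to be entire and Weyl invariant. Evaluating it at two conjugate points identifies a residue for one parabolic subgroup with a value for another [Se, §6.1.2]. This device goes back to [Ik] and [GS].

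Applied to Weng's integral, it expresses two residues of the function of type $(k,n-k)$ as values of the rank $n$ zeta function. These values are non-zero by Theorem 4.2, and the argument principle then forces a zero off the line. Two other ideas are borrowed. Comparison with a function $H(u)+H(n-u)$ is the method of [LS], [Ki] and [KKS]. Lemma 2.2 is a form of the fact that most lattices of large rank are stable [ShW].

The sections are arranged as follows.

- Section 2 fixes notation and proves two estimates.
- Section 3 defines the zeta functions and proves the identity for the residues.
- Section 4 treats the type $(1,n-1)$, and Section 5 treats the other types. Each ends with its theorem.
- Appendix A proves a positivity statement used in Section 5.

## 2. Background Theory

### 2.1. Notation

Let $F$ be a number field of degree $d$ and absolute discriminant $D$, or a function field of genus $g\ge2$ with constant field $\mathbb F_q$. We use the following notation.

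| | number field | function field |
|---|---|---|
| $\xi(u)$ | $D^{u/2}\Gamma_{\mathbb R}(u)^{r_1}\Gamma_{\mathbb C}(u)^{r_2}\zeta_F(u)$ | $q^{(g-1)u}\zeta_F(u)$ |
| $[x]$ | $x$ | $1-q^{-x}$ |
| $\mathfrak C(\sigma)$ | $D(\sigma+2)^d$ | $q^g$ |
| $Q$ | $1$ | $q^{1/2}$ |

We write $u=\sigma+it$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. The function
$$Z(u)=-[u-1][-u]\,\xi(u)$$
is entire, real on $\mathbb R$ and positive on $\mathbb Z$. It satisfies $Z(1-u)=Z(u)$, and its zeros lie in $0<\sigma<1$. Put
$$\kappa=\lim_{x\to0}[x]\,\xi(1+x),\qquad v_m=\kappa\,\xi(2)\cdots\xi(m),\qquad \Lambda(m)=m\log\mathfrak C(m).$$
Then $m\le\Lambda(m)$ and $\mathfrak C(\sigma/4)\ge\mathfrak C(\sigma)^{1/2}$. Up to isomorphism, only finitely many pairs $(F,m)$ have $\Lambda(m)$ below a given bound.

Let $\mathcal P$ be the set of $u$ such that $[u-j]=0$ for some $j\in\mathbb Z$, and let $\delta(u)=\min(1,\operatorname{dist}(u,\mathcal P))$. For $x\in\pm u+\mathbb Z$ we have $|[x]|\ge c\,\delta(u)$. For function fields, more precisely,
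$$|[x]|\ge c\,\delta(u)\max(1,q^{-\operatorname{Re}x}).\tag{2.1}$$

### 2.2. The Growth of $Z$

**Lemma 2.1.**

1. If $\sigma\ge\frac54$, then $\operatorname{Re}\frac{Z'}{Z}(u)\ge c\log\mathfrak C(\sigma)$. If in addition $|t|\le1$ or $F$ is a function field, then $|\frac{Z'}{Z}(u)|\le C\log\mathfrak C(\sigma)$.
2. If $\sigma\ge\sigma_1\ge\frac54$ and $1-\sigma_1\le\sigma'\le\sigma_1$, then
$$|Z(\sigma'+it)|\le\mathfrak C(\sigma)^{-c(\sigma-\sigma_1)}\,|Z(\sigma+it)|.$$
3. For function fields, (2) also holds for $\sigma_1\ge1$ with the factor $Cq^{-(2+c(g-2))(\sigma-\sigma_1)}$.

*Proof.* Let $F$ be a number field. Stirling's formula and the Euler product give
$$\frac{Z'}{Z}(u)=\tfrac12\log D+\tfrac d2\log u+O(d)\qquad(\sigma\ge\tfrac54).$$
This proves the upper bound in (1). It also proves the lower bound when $\sigma$ is at least an absolute constant $\sigma_0$. For $\frac54\le\sigma\le\sigma_0$, use the sum over zeros
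$$\operatorname{Re}\frac{Z'}{Z}(u)=\sum_\rho\frac{\sigma-\operatorname{Re}\rho}{|u-\rho|^2}.$$
Each summand is at least $1/(4\sigma_0)$ times its value at $\sigma_0+it$, so (1) follows.

For a zero $\rho$, put $b=\operatorname{Re}\rho-\frac12$, $y=t-\operatorname{Im}\rho$ and $X=(\sigma-\frac12)^2$. Then
$$|u-\rho|^2\,|u-1+\bar\rho|^2=X^2+2X(y^2-b^2)+(y^2+b^2)^2 .$$
Since $b^2\le\frac14$, the value of the right side at any $X_1\ge\frac9{16}$ is its maximum on $[0,X_1]$. The Hadamard product therefore gives $|Z(\sigma'+it)|\le|Z(\sigma_1+it)|$. Integrating (1) from $\sigma_1$ to $\sigma$ proves (2).

Let $F$ be a function field. By Weil's theorem, $Z$ is a product of $g$ factors
$$\phi(u)=q^u(1-\alpha q^{-u})(1-\bar\alpha q^{-u}),\qquad|\alpha|=q^{1/2}.$$
With $z_1=\alpha q^{-u}$ and $z_2=\bar\alpha q^{-u}$, we have
$$\frac{\phi'}{\phi}=\frac{\log q}2\sum_{j=1,2}\frac{1+z_j}{1-z_j}.$$
Hence $|\phi(\sigma+it)|$, which is symmetric about $\sigma=\frac12$, increases with $|\sigma-\frac12|$. For $\sigma\ge1$ we have $|z_j|\le2^{-1/2}$. Thus $|\phi|\asymp q^\sigma$ and $\operatorname{Re}(\phi'/\phi)\asymp|\phi'/\phi|\asymp\log q$, with absolute constants. This gives (1) and (2). For (3), apply the estimate for $|\phi|$ to two of the factors and the estimate for $\phi'/\phi$ to the others. ∎

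### 2.3. Sums over Compositions

Define
$$\Sigma_m=\sum_{p\ge2}\ \sum_{\substack{m_1+\dots+m_p=m\\ m_i\ge1}}4^{p-1}\,\frac{v_{m_1}\cdots v_{m_p}}{v_m}.$$

**Lemma 2.2.** For all $F$ and $m$, we have $\Sigma_m\le C\,Q^{1-m}e^{-c\Lambda(m)}$.

*Proof.* Let $a+b=m$ with $1\le a\le b$. Reading $\xi(1)$ as $\kappa$, we have
$$\frac{v_av_b}{v_m}=\prod_{i=1}^a\frac{\xi(i)}{\xi(b+i)}.$$
We claim that each factor is at most $Cm^2Q^{-b}\mathfrak C(m)^{-cb}$. For number fields, it is at most $m^2Z(i)/Z(b+i)$, and Lemma 2.1(2) applies with $\sigma_1=\max(i,\frac54)$. For function fields, $\xi(j)\asymp q^{-j}Z(j)$ for $j\ge1$. Lemma 2.1(3) then bounds the factor by $Cq^{-(1+c(g-2))b}$, which suffices.

We have $b\ge m/2$, $m\le\Lambda(m)$ and $ab\ge m-1$. Hence, for $\Lambda(m)$ above an absolute constant $\Lambda_1$,
$$\frac{v_av_b}{v_m}\le Q^{1-m}e^{-c\Lambda(m)}\le\frac1{8m}.\tag{2.2}$$
Splitting off the first part of a composition gives
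$$\Sigma_m=4\sum_{a=1}^{m-1}\frac{v_av_{m-a}}{v_m}\,(1+\Sigma_{m-a}).\tag{2.3}$$
Choose $K\ge1$ which bounds $\Sigma_m$ for the finitely many pairs with $\Lambda(m)\le\Lambda_1$. By induction on $m$, (2.2) and (2.3) give $\Sigma_m\le K$ for all pairs. Substituting this in (2.3) proves the lemma. ∎

## 3. The Zeta Function of $SL_n$ Associated to a Maximal Parabolic Subgroup

### 3.1. The Period and its Residues

For $\lambda\in\mathbb C^n$, Weng's period is
$$\omega(\lambda)=\sum_\mu\ \prod_{i=1}^{n-1}\frac1{[\mu_i-\mu_{i+1}-1]}\ \prod_{(i,j)}\frac{\xi(\lambda_i-\lambda_j)}{\xi(\lambda_i-\lambda_j+1)}.\tag{3.1}$$
Here $\mu$ runs over the $n!$ rearrangements of $\lambda$, and $(i,j)$ over the pairs $i<j$ such that $\lambda_j$ precedes $\lambda_i$ in $\mu$. The second product is the Gindikin–Karpelevich factor in the constant term of the Borel Eisenstein series.

For $k+l=n$, consider the point formed by two strings,
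$$\lambda_{k,l}(s)=(s+k-1,\dots,s+1,s;\ -1,-2,\dots,-l).$$
Let $\omega_{k,l}(s)$ be the value of $\omega(\lambda)\prod_{i\ne k}[\lambda_i-\lambda_{i+1}-1]$ at this point. The substitution $\lambda\mapsto(-\lambda_n,\dots,-\lambda_1)$ shows that $\omega_{k,l}=\omega_{l,k}$, so we assume $k\le l$.

**Proposition 3.1.** The terms of $\omega_{k,l}(s)$ are indexed as follows. Cut each string into blocks of consecutive entries, and arrange all blocks in a row so that, within each string, lower blocks come first.

Let $m_1,\dots,m_p$ and $m'_1,\dots,m'_{p'}$ be the sizes of the blocks of the two strings. Let $y_i$ be the number of entries of the second string which precede $s+i$, so that $0\le y_0\le\dots\le y_{k-1}\le l$. The corresponding term is
$$\frac{v_{m_1}\cdots v_{m_p}}{v_k}\cdot\frac{v_{m'_1}\cdots v_{m'_{p'}}}{v_l}\cdot\prod_{i=0}^{k-1}\frac{\xi(s+i+l+1-y_i)}{\xi(s+i+l+1)}\cdot\prod_{(B,B')}\frac1{[\min B-\max B'-1]},\tag{3.2}$$
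where $B'$ is the block immediately after $B$. For adjacent blocks of sizes $m,m'$ in one string, the last bracket is $[-m-m']$. For blocks in different strings, its argument lies in $\pm s+\mathbb Z$.

*Proof.* Take $s$ generic. Near $\lambda_{k,l}(s)$, a term of (3.1) can have poles only along the hyperplanes $\lambda_i-\lambda_{i+1}=1$ with $i\ne k$, and they are simple. Such a pole occurs exactly when $\lambda_{i+1}$ immediately follows $\lambda_i$ in $\mu$, or precedes it. A term survives if and only if all these poles occur. This gives the arrangements described.

Read $\xi(1)$ as $\kappa$. The product of the ratios $\xi(x)/\xi(x+1)$ over all pairs in a string of length $m$ is $\kappa^m/v_m$. The inverted pairs in a string are those in different blocks, and this gives the first two factors. The entries of the second string which precede $s+i$ are its $y_i$ lowest ones. Their ratios telescope to the third factor. ∎

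Up to a constant, the zeta function of type $(k,l)$ is obtained by clearing the denominators in the third factor:
$$\zeta_{k,l}(s)=\omega_{k,l}(s)\prod_{h=l+1}^n\xi(s+h).$$
RH asserts that its zeros lie on $\operatorname{Re}s=-n/2$.

For $k=1$ we put $u=s+n$ and $\zeta_n(u)=v_{n-1}\zeta_{1,n-1}(u-n)$. Up to a constant, $\zeta_n(ns)$ is the rank $n$ non-abelian zeta function ([W2], [MR], [WZ2]). This identification is not used in the proofs. Let $A_0=1$ and
$$A_m(y)=\sum_{m_1+\dots+m_p=m}\frac{v_{m_1}\cdots v_{m_p}}{[-m_1-m_2]\cdots[-m_{p-1}-m_p]\,[-m_p-y]}.$$
Proposition 3.1, with $b=y_0$, gives the formula which for curves appears in [WZ2]:
$$\zeta_n(u)=\sum_{a+b=n-1}A_a(1-u+b)\,\xi(u-b)\,A_b(u-b).\tag{3.3}$$
Exchanging $a$ and $b$ shows that $\zeta_n(n-u)=\zeta_n(u)$. We set
$$Z_n(u)=-[u-n][-u]\,\zeta_n(u).$$

### 3.2. The Normalized Period

Let $G(x)=Z(1+x)[x-1]/[x]$ and
$$\omega^\sharp(\lambda)=\omega(\lambda)\prod_{i<j}G(\lambda_i-\lambda_j).$$

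**Proposition 3.2.** The function $\omega^\sharp$ is entire and symmetric.

*Proof.* We have $G(x)=-[x-1][-x-1]\,\xi(1+x)$, so $G(-x)/G(x)=\xi(x)/\xi(x+1)$. Therefore
$$\omega^\sharp(\lambda)=\sum_\mu\frac{\prod_{i<j}G(\mu_i-\mu_j)}{\prod_i[\mu_i-\mu_{i+1}-1]},$$
which is symmetric. The displayed denominators cancel against factors of $G$. The remaining poles are at most simple and lie along $[\lambda_i-\lambda_j]=0$. A symmetric function of the $\lambda_i$, or of the $q^{\lambda_i}$, has no simple pole there. ∎

Restricting to two strings gives
$$\omega^\sharp(\lambda_{k,l}(s))=e_ke_l\,\omega_{k,l}(s)\prod_{i=0}^{k-1}\Big(\frac{[s+i]}{[s+i+l]}\prod_{j=1}^lZ(s+i+j+1)\Big).\tag{3.4}$$
The constant $e_m>0$ is the product of the $G(j-i)$ over $1\le i<j\le m$, with $G(1)$ replaced by $Z(2)/[1]$. For $k=1$, (3.4) reads
$$\omega^\sharp(\lambda_{1,n-1}(u-n))=\frac{e_{n-1}}{v_{n-1}}\,Z_n(u)\prod_{j=1}^{n-2}Z(u-j).\tag{3.5}$$

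**Corollary 3.3.**

1. The function $Z_n$ is entire.
2. Let $F$ be a number field and $2\le k\le l$. Then $\omega_{k,l}(s)\prod_{i=0}^{k-1}(s+i)$ is holomorphic for $\operatorname{Re}s>-l$. There are positive numbers $C_0,C_1$, depending on $F,k,l$, such that
$$\operatorname*{Res}_{s=0}\omega_{k,l}=C_0\,Z_n(n),\qquad\operatorname*{Res}_{s=-1}\omega_{k,l}=-C_1\,Z_n(l).$$

*Proof.* By (3.3), the poles of $Z_n$ lie in $\mathcal P$. The function $Z$ does not vanish there, so (3.5) proves (1). In the same way, (3.2) and (3.4) prove the holomorphy in (2).

The function $\omega^\sharp$ is invariant under permutations and under adding a constant to all entries. The point $\lambda_{k,l}(0)$ is a translate of $\lambda_{1,n-1}(0)$. The point $\lambda_{k,l}(-1)$ consists of the string $k-2,\dots,-l$ and a second copy of $-1$. It is therefore a translate of a permutation of $\lambda_{1,n-1}(-k)$.

The product in (3.4) has a simple zero at $s=0$ with positive derivative, and a simple zero at $s=-1$ with negative derivative. Comparing (3.4) with (3.5) at $u=n$ and at $u=n-k=l$ gives the two residues. ∎

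## 4. The Parabolic Subgroup of Type $(1,n-1)$

In this section $n\ge3$, and $\Lambda=\Lambda(n)$ is assumed to exceed a sufficiently large absolute constant.

### 4.1. The Two Leading Terms

Put $f=Z_n/v_{n-1}$ and
$$H(u)=-[-u]\,\xi(u)=\frac{Z(u)}{[u-1]}.$$
The function $H$ is holomorphic and non-zero for $\sigma>1$. The two terms of (3.3) in which the long string is not cut contribute $H(u)$ and $H(n-u)$ to $f$. We write
$$f(u)=H(u)+H(n-u)+R(u),\qquad\Theta(u)=\frac{H(n-u)}{H(u)}.$$
Both $f$ and $R$ are real on $\mathbb R$ and invariant under $u\mapsto n-u$.

**Lemma 4.1.** For $\sigma\ge n/2$, we have $|R(u)|\le Ce^{-c\Lambda}\delta(u)^{-4}|H(u)|$.

*Proof.* Write $\delta=\delta(u)$. A composition of $n-1$ with $p\ge2$ parts gives $p+1\le4^{p-1}$ terms of $R/H$. Each has the form
$$\frac{v_{m_1}\cdots v_{m_p}}{v_{n-1}}\cdot\frac{\xi(w)}{\xi(u)}\cdot\frac{[u-n]}{\Pi},\qquad w=u-b,\quad0\le b\le n-1.$$
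Here $\Pi$ is a product of $p$ brackets. One or two of them depend on $u$, namely $[-w-m]$ and $[w-1-m']$, where $m$ and $m'$ are parts. The others have the form $[-m_i-m_{i+1}]$. Note that $1-\sigma\le\operatorname{Re}w\le\sigma$.

Let $F$ be a number field. Lemma 2.1(2) gives $|Z(w)|\le|Z(u)|$, so $|\xi(w)/\xi(u)|\le(1+n/\delta)^2$. Each variable bracket equals $\pm(u-j)$ with $0\le j\le n$. Hence $|[u-n]/\Pi|\le(1+n/\delta)/\delta$.

Let $F$ be a function field, and put $\sigma_1=\max(\operatorname{Re}w,\,1-\operatorname{Re}w,\,1)$. By (2.1),
$$|[w-1][-w]|\ge c\delta^2q^{\sigma_1},\qquad\text{while}\qquad|[u-1][-u]|\le4q^\sigma.$$
Lemma 2.1(3) then gives $|\xi(w)/\xi(u)|\le C\delta^{-2}$. Next, $|[u-n]|\le2q^{n/2}$. Each constant bracket has modulus at least $q^2-1\ge q$. If there is no constant bracket, there are two variable ones, and their product has modulus at least $c\delta^2q^3$ by (2.1). In both cases $|\Pi|\ge c\delta^2q$.

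For all $F$ we obtain $|R/H|\le Cn^3\delta^{-4}Q^{n-2}\Sigma_{n-1}$. Now apply Lemma 2.2, using $n\le\Lambda$ and $\Lambda(n-1)\ge c\Lambda$. ∎

We also need a lower bound for the growth of $H$. For $\sigma\ge5n/12$, the logarithmic derivative of $[u-1]$ has modulus at most $1/(\sigma-1)\le12/n$. In the same region, $\operatorname{Re}(Z'/Z)\ge c\Lambda/n$ by Lemma 2.1(1). Since $\Lambda$ is large and $\Lambda\ge n$,
$$\operatorname{Re}\frac{H'}H(u)\ge c\qquad(\sigma\ge5n/12).\tag{4.1}$$
This region contains the strip $|\sigma-n/2|\le\frac14$.

Surround each point of $\mathcal P$ by a disc of radius $\Lambda^{-2}$. These discs are disjoint, because $\log q\le\Lambda$ in the function field case. Lemma 4.1 gives a number $\epsilon=e^{-c\Lambda}$ such that
$$|R|\le\epsilon|H|\qquad\text{for }\sigma\ge n/2\text{, outside the discs.}\tag{4.2}$$

### 4.2. Away from the Central Line

We show that $f$ has no zero with $x=\sigma-n/2\ge\frac18$.

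If $\frac18\le x\le n/12$, integrating (4.1) from $n-\sigma$ to $\sigma$ gives $|\Theta|\le e^{-c}$. If $x\ge n/12$, Lemma 2.1(2) with $\sigma_1=\sigma-n/6$ gives $|Z(n-u)/Z(u)|\le e^{-c\Lambda}$. Then $|\Theta|\le Cn\delta(u)^{-1}e^{-c\Lambda}$, which is at most $\frac12$ outside the discs.

Together with (4.2), this shows that
$$|f/H-1|\le1-c\qquad\text{for }x\ge\tfrac18\text{, outside the discs.}$$
Any disc which meets this half-plane is contained in it, and $f/H$ is holomorphic there by Corollary 3.3(1). By the maximum principle, the bound also holds inside the discs. So $f\ne0$ for $x\ge\frac18$, and $f>0$ at the real points of this half-plane.

### 4.3. Near the Central Line

We first extend (4.2) to
$$|R|\le2\epsilon|H|\qquad(0\le x\le\tfrac14).\tag{4.3}$$
Only discs centred on the central line meet this strip. On such a disc, $R/H=f/H-1-\Theta$ is holomorphic. Also $|\Theta|\le2$ there, because $|H'/H|\le C\Lambda$ by Lemma 2.1(1). On the left half of its boundary,
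$$|R(u)|=|R(n-\bar u)|\le\epsilon|H(n-\bar u)|=\epsilon|\Theta(u)H(u)|\le 2\epsilon|H(u)|.$$
The maximum principle now proves (4.3). Since $\Theta>0$ on the real segment $0\le x\le\frac18$, it follows that $f>0$ there.

Let $u_0=n/2+x+it$ be a zero of $f$ with $0\le x\le\frac18$, and put $u_*=n/2+it$. By (4.1), the function
$$\psi(u)=-\frac{\Theta'}{\Theta}(u)=\frac{H'}H(u)+\frac{H'}H(n-u)$$
has positive real part for $|u-u_*|<\frac14$. Its value $\ell=\psi(u_*)$ is real and at least $c$. The Harnack and Carathéodory inequalities give
$$\operatorname{Re}\psi(u)\ge\ell/3,\qquad|\psi(u)-\ell|\le16\,\ell\,|u-u_*|\qquad(|u-u_*|\le\tfrac18).$$
We have $|\Theta(u_*)|=1$, and $|1+\Theta(u_0)|\le2\epsilon$ by (4.3). Hence $e^{-\ell x/3}\ge1-2\epsilon$, and so $x\le C\epsilon/\ell$.

Fix a small absolute constant $\eta$, and take $\Lambda$ so large that $\epsilon\le\eta^2$. Let $B$ be the disc of radius $\eta/\ell$ about $u_*$, and $B'$ the concentric disc of half that radius. Then $u_0\in B'$, and on $B$ we have
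$$\psi=\ell(1+O(\eta)),\qquad\Theta=-1+O(\eta),\qquad R/H=O(\epsilon).$$
On the left half of $B$, the last estimate follows from (4.3) by the symmetry used above. Cauchy's inequality gives $(R/H)'=O(\epsilon\ell/\eta)$ on $B'$. Therefore
$$(f/H)'=-\psi\Theta+(R/H)'=\ell\,(1+O(\eta))\qquad\text{on }B'.$$
This derivative has positive real part, so $f/H$ is injective on the convex set $B'$. Both $u_0$ and $n-\bar u_0$ are zeros in $B'$, so they coincide. Thus $u_0$ lies on the central line, and it is a simple zero.

### 4.4. Summary

The functional equation covers the half-plane $\sigma\le n/2$. We have proved the following.

**Theorem 4.2.** There is an absolute constant $\Lambda_0$ with the following property. Let $F$ be a number field or a function field of genus at least two. Let $n\ge3$ satisfy $\Lambda(n)\ge\Lambda_0$. Then all zeros of $Z_n$, and hence of $\zeta_n$, are simple and lie on $\operatorname{Re}u=n/2$. Moreover, $Z_n(u)>0$ for all real $u$.

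Together with the known cases of rank two and of genus at most one, this gives RH for the rank $n$ zeta function for all but finitely many pairs $(F,n)$ with $n\ge2$.

## 5. The Parabolic Subgroups of Type $(k,n-k)$

In this section $F$ is a number field, $2\le k\le l$ and $n=k+l$.

### 5.1. An Estimate on a Circle

Consider the terms of (3.2) in which the second string is not cut and comes last. Their sum is the rational function
$$L_k(s)=\frac{A_k(-s-k)}{v_k}=\sum_{m_1+\dots+m_p=k}\frac{(-1)^{p-1}\,v_{m_1}\cdots v_{m_p}}{v_k\prod_{i<p}(m_i+m_{i+1})}\cdot\frac1{s+k-m_p},$$
which does not depend on $l$. By Proposition A.1, $sL_k(s)$ has a non-zero limit as $s\to\infty$.

**Lemma 5.1.** Let $N\ge1$ be an integer, and suppose that $l\ge2N$ and $\theta=25\,\mathfrak C(l)^{-c/N}\le\frac12$. On the circle $|s|=N+\frac14$,
$$|\omega_{k,l}(s)-L_k(s)|\le C(\Sigma_l+\theta),\qquad|L_k(s)-1/s|\le4\Sigma_k.$$

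*Proof.* On this circle, every bracket in (3.2) has modulus at least $\frac14$. This proves the second inequality.

For the first, let $z=s+i+l+1$ with $0\le i<k$, and let $1\le y\le l$. Apply Lemma 2.1(2) with
$$\sigma=\operatorname{Re}z,\qquad\sigma'=\sigma-y,\qquad\sigma_1=\max(\sigma-y,\ N+\tfrac14).$$
This is allowed because $\sigma'\ge\frac34-N$. We have $\sigma\ge l/2$ and
$$\sigma-\sigma_1\ge\min\big(y,\ l-2N+\tfrac12\big)\ge\frac y{4N}.$$
Hence
$$\Big|\frac{\xi(z-y)}{\xi(z)}\Big|\le(1+4y)^2\,\Big|\frac{Z(z-y)}{Z(z)}\Big|\le\theta^y.$$

A term of (3.2) is determined by its two compositions and the sequence $(y_i)$, and it contains $p+p'-1$ brackets. The sum of $\theta^{y_0+\dots+y_{k-1}}$ over non-decreasing sequences is at most $\prod_{j\ge1}(1-\theta^j)^{-1}\le1+C\theta$. The terms outside $L_k$ therefore contribute at most
$$4(1+\Sigma_k)\big((1+\Sigma_l)(1+C\theta)-1\big).$$
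Since $\Sigma_k$ and $\Sigma_l$ are bounded by Lemma 2.2, the claim follows. ∎

### 5.2. Counting Zeros and Poles

We choose $N$, depending on $(F,k)$, so that $L_k$ has winding number $-1$ along $|s|=N+\frac14$.

- If $\Sigma_k\le\frac1{10}$, take $N=1$. By Lemma 5.1, $|sL_k(s)-1|\le\frac12$ on the circle.
- By Lemma 2.2, only finitely many pairs $(F,k)$ remain. For each, take $N$ so large that all zeros and poles of $L_k$ lie in $|s|<N$. The winding number is $-1$ because $L_k$ has a simple zero at infinity.

The integers $N$ so chosen are bounded, and $|L_k|$ has a positive lower bound on the chosen circles.

As $(F,k,l)$ leaves every finite set, $\Lambda(l)$ tends to infinity. Since $l\le\mathfrak C(l)$, so does $\mathfrak C(l)$. For the finitely many pairs in the second case, $l$ itself tends to infinity. Hence, for all but finitely many triples, the following hold.

1. $l\ge2N$ and $N+\frac14<n/2\le l$.
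2. $|\omega_{k,l}-L_k|<|L_k|$ on the circle, by Lemmas 2.2 and 5.1.
3. $Z_n(n)>0$ and $Z_n(l)>0$, by Theorem 4.2.

By (2), $\omega_{k,l}$ has winding number $-1$. Its number of zeros in the disc $|s|<N+\frac14$ is thus one less than its number of poles. By (3) and Corollary 3.3(2), it has poles at both $s=0$ and $s=-1$. It therefore has a zero $s_0$ in the disc.

By (1), $\operatorname{Re}s_0>-n/2$ and $\operatorname{Re}(s_0+h)>1$ for $h\ge l+1$. The factors $\xi(s_0+h)$ are then finite, so $s_0$ is a zero of $\zeta_{k,l}$ off the central line.

For $k=2$ the zero can be located. Fix $F$ and let $l\to\infty$. By Corollary 3.3(2), Lemma 5.1 and the maximum principle,
$$s(s+1)\,\omega_{2,l}(s)\longrightarrow s(s+1)L_2(s)=s+1-\frac{\kappa}{2\xi(2)}\,s$$
uniformly on compact sets. Here $2\xi(2)=Z(2)>Z(1)=\kappa$, so the limit has a single zero, which is less than $-1$. By Hurwitz's theorem, $\omega_{2,l}$ has exactly one zero near it for large $l$. This zero is real, since $\omega_{2,l}$ is real on $\mathbb R$.

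### 5.3. Summary

The discussion above establishes the following.

**Theorem 5.2.** For all but finitely many triples $(F,n,k)$, with $F$ a number field and $2\le k\le n-2$, the zeta function of $SL_n$ of type $(k,n-k)$ has a zero off the line $\operatorname{Re}s=-n/2$.

For fixed $F$ and $n\to\infty$, the function of type $(2,n-2)$ has a real zero converging to
$$-\frac{2\xi(2)}{2\xi(2)-\kappa}.$$
For $F=\mathbb Q$ we have $\kappa=1$ and $\xi(2)=\pi/6$, and this limit is $-\pi/(\pi-3)$.

Theorems 4.2 and 5.2 combine to a single statement. Outside a finite set of triples $(F,n,k)$ with $F$ a number field, RH holds for the type $(k,n-k)$ if and only if $k=1$ or $k=n-1$. Exceptions do occur, since RH holds for the type $(2,2)$ over $\mathbb Q$ [Ki].

## Appendix A. Positivity of the Leading Coefficient

Let $F$ be a number field, and put $\beta_m=-\lim_{y\to\infty}yA_m(y)$. Then $sL_k(s)\to\beta_k/v_k$. Up to normalization, $\beta_m$ is known to be the volume of the space of semistable lattices [W2]. We give a direct proof of the fact we need.

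**Proposition A.1.** For all $m\ge1$, we have $\beta_m>0$.

*Proof.* Put $\gamma_m=m\beta_m$. Splitting off the last part of a composition gives
$$A_m(y)=-\sum_{r=1}^m\frac{v_rA_{m-r}(r)}{y+r},\qquad\beta_m=\sum_{r=1}^mv_rA_{m-r}(r).$$
In (3.3), the term $(a,b)$ of $\zeta_m$ has residue $v_{a+1}A_b(a+1)$ at $u=m$. Hence $Z_m(m)=\gamma_m$, where $Z_1=Z$.

Consider the rational function
$$E_m(y)=m(y+m)A_m(y)+\sum_{j=1}^m\gamma_jA_{m-j}(y).$$
It vanishes at infinity. Its only possible poles are simple, at $y=-r$ with $1\le r\le m$, and the residue there is $-v_rE_{m-r}(r)$. Since $E_0=0$, induction gives $E_m=0$.

Apply this identity to each of the two factors $A$ in (3.3), and add the results using $a+b=n-1$. We obtain
$$(n-1)Z_n(u)=\sum_{m=1}^{n-1}\gamma_{n-m}\left(\frac{Z_m(u)-\gamma_m}{u-m}+\frac{Z_m(n-u)-\gamma_m}{n-u-m}\right).\tag{A.1}$$
The constants $\gamma_m$ may be inserted in the numerators because their contributions cancel under $m\leftrightarrow n-m$.

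Each $Z_m$ is an entire function of $Y_m=u(u-m)$, with constant term $\gamma_m$. We prove by induction that its Taylor coefficients are non-negative and that $\gamma_m>0$.

For $m=1$, we have $Z=\kappa\prod\big(1+Y_1/(\rho(1-\rho))\big)$, the product being over the pairs of zeros $\{\rho,1-\rho\}$. The numbers $\rho(1-\rho)$ have positive real part and are permuted by conjugation. This proves the claim for $m=1$.

Assume the claim for all $m<n$. We have $Y_m=Y_n+(n-m)u$ and $u^2=Y_n+nu$. Therefore
$$\frac{Z_m(u)-\gamma_m}{u-m}=u\,\frac{Z_m(u)-\gamma_m}{Y_m}=\varphi_0(Y_n)+u\,\varphi_1(Y_n),$$
where $\varphi_0$ and $\varphi_1$ have non-negative coefficients. The corresponding bracket in (A.1) equals $2\varphi_0(Y_n)+n\varphi_1(Y_n)$. So $Z_n$ has non-negative coefficients.

Finally, put $u=n$ in (A.1) and keep only the term $m=1$. This gives
$$(n-1)^2\gamma_n\ge\gamma_{n-1}\big(Z(n)-Z(1)\big),$$
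which is positive by Lemma 2.1(2). ∎
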